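# Border rank is far from multiplicative under the tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christandl, Gesmundo and Jensen found a $3\times3\times3$ tensor of border rank $5$ whose tensor square has border rank at most $24$. We show that multiplicativity fails by a power. There are tensors $T,T'$ of order three and arbitrarily large border rank with $\underline R(T\otimes T')\le(\underline R(T)\underline R(T'))^{1-\delta}$, for an absolute constant $\delta>0$. The gap is unbounded even when one factor is a matrix, and also when the two factors are equal. For the original example we lower $24$ to $23$ and prove that the tensor asymptotic rank is exactly $9/2$.

## 1. Introduction

All tensors are complex. We write $R$ for rank, $\underline R$ for border rank, and $I_m$ for the $m\times m$ identity matrix. The product $T\otimes T'$ is the unflattened tensor product, whose order is the sum of the two orders. The *tensor asymptotic rank* is
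$$R^\otimes(T)=\lim_{k\to\infty}R(T^{\otimes k})^{1/k}=\lim_{k\to\infty}\underline R(T^{\otimes k})^{1/k}.$$
The two limits agree by [CJZ].

### Previous results

Christandl, Jensen and Zuiddam [CJZ] proved that rank is not multiplicative under $\otimes$, and asked about border rank. Christandl, Gesmundo and Jensen [CGJ] answered this with a tensor $T\in(\mathbb C^3)^{\otimes3}$ satisfying
$$\underline R(T)=5,\qquad 21\le \underline R(T\otimes T)\le24,\qquad 4.5\le R^\otimes(T)\le4.7464.$$
They also gave, for each $r\ge5$, a tensor of border rank $r$ whose square has border rank at most $r^2-1$. Ballico, Bernardi, Gesmundo, Oneto and Ventura [BBGOV] extended the construction to other varieties.

For two factors, this construction saves a single term. To my knowledge, the bounds above have not been improved, and it was not known whether $\underline R(T\otimes T')/(\underline R(T)\underline R(T'))$ can tend to zero. Larger savings are known for the Kronecker product, which merges corresponding factors (see, e.g., [CGLV]). They give no upper bounds for $\otimes$, because merging factors can lower the border rank.

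### New results

"General" means lying in a suitable nonempty Zariski-open set.

**Theorem 1 (power saving).** Let $n$ be a power of $2^{12}$ and let $m\ge n^{2048}$. General tensors $T\in(\mathbb C^n)^{\otimes3}$ and $T'\in(\mathbb C^m)^{\otimes3}$ satisfy
$$R(T\otimes T')\le18\,n^{-1/8}\,\underline R(T)\,\underline R(T').$$
In particular, for $m=n^{2048}$ and $n$ large,
$$\underline R(T\otimes T')\le\big(\underline R(T)\,\underline R(T')\big)^{1-1/40000}.$$

**Theorem 2 (one factor a matrix).** Let $n\ge2$. For all sufficiently large $m$, every $T\in(\mathbb C^n)^{\otimes3}$ satisfies
$$\underline R(T\otimes I_m)\le(3n+6)\,m .$$

For general $T$, multiplicativity would give at least $n^2m/3$. Known flattenings give $\underline R(T\otimes I_m)\ge(2n-2)m$ for general $T$ (Section 2). So Theorem 2 is optimal up to a factor $3/2+o(1)$.

**Theorem 3 (equal factors).** For every integer $K\ge1$ there is a nonzero tensor $S$, of order depending on $K$, with
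$$R(S\otimes S)\le\frac{20}{K}\,\underline R(S)^2\qquad\text{and}\qquad\log\log\underline R(S)=O(K).$$
Consequently $R^\otimes(S)\le\sqrt{20/K}\;\underline R(S)$, so the ratio $\underline R/R^\otimes$ is unbounded.

**Theorem 4 (the format $3\times3\times3$).** All tensors $T,T',T_1,\dots,T_k\in(\mathbb C^3)^{\otimes3}$ satisfy:

- **(a)** $\underline R(T_1\otimes\cdots\otimes T_k)<2\,(9/2)^k$;
- **(b)** $\underline R(T\otimes I_2)\le9$;
- **(c)** $\underline R(T\otimes T')\le23$.

If $\underline R(T)=5$, as for the tensor of [CGJ], then $R^\otimes(T)=9/2$ and $\underline R(T\otimes I_2)=9$.

Part (a) also shows that every $3\times3\times3$ tensor has asymptotic rank at most $9/2$ in Strassen's (Kronecker) sense.

### Method and credit

Theorems 1–3 rest on one observation. If $f$ is a linear form, the commutator of $\partial/\partial x_i$ with multiplication by $f$ is the $i$-th coefficient of $f$ times the identity. Hence $T\otimes I_m$ can be computed with few polynomial multiplications. On polynomials of high degree, each multiplication costs little more than $m$.

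This was suggested by the barriers for flattening lower bounds in [EGOW, Ga], which we turn into an algorithm. Spaces of polynomials that are almost invariant under multiplication are used similarly in asymptotic interference alignment [CJ]. Theorem 4 uses a separate idea. Other borrowed steps are credited where they occur.

## 2. Preliminaries

**Dimension count.** Tensors of rank at most $r$ in $(\mathbb C^n)^{\otimes3}$ form the image of a polynomial map on $\mathbb C^{3nr}$. For $r=n^2$ this image is the whole space. For the least $r$ such that the image is dense, it contains a nonempty Zariski-open set. Thus a general $T$ satisfies
$$n^2/3\le\underline R(T)=R(T)\le n^2.\tag{1}$$

**Flattenings.** Let $\Phi$ be a nonzero linear map from tensors to matrices, and let $r_0$ be its largest rank on a simple tensor. Call $\operatorname{rank}\Phi(T)/r_0$ a *flattening bound* for $T$. A product of flattening bounds for $T_1,\dots,T_k$ is a lower bound for $\underline R(T_1\otimes\cdots\otimes T_k)$ [CJZ, §4]. We use three such bounds.

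- The matrix $I_m$ has flattening bound $m$.
- Every tensor of border rank $5$ in $(\mathbb C^3)^{\otimes3}$ has flattening bound $9/2$ ([S83]; see [CGJ, §5.1]).
- A general tensor in $(\mathbb C^n)^{\otimes3}$ has a flattening bound of at least $2n-2$ ([La] for even $n$, [Lo, Theorem 1.2] for odd $n$). This is used only in the comment after Theorem 2.

**Multilinear maps.** We regard $T$ as a multilinear form on $F_1\times\cdots\times F_d$. If $\dim G=m$, then $T\otimes I_m$ is the multilinear map
$$F_1\times\cdots\times F_d\times G\to G,\qquad(f_1,\dots,f_d,g)\mapsto T(f_1,\dots,f_d)\,g .$$
Enlarging the target space changes neither rank nor border rank.

**Lemma 5 (interpolation).** Let $L_1,\dots,L_d,B$ be linear maps from $F_1,\dots,F_d,G$ into a polynomial ring. Suppose all products $(L_1f_1)\cdots(L_df_d)(Bg)$ lie in a finite-dimensional space $U$. For any linear map $A$ on $U$, the multilinear map
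$$(f_1,\dots,f_d,g)\mapsto A\big((L_1f_1)\cdots(L_df_d)(Bg)\big)$$
has rank at most $\dim U$.

*Proof.* Point evaluations span $U^*$. Choose points $p_s$ whose evaluations form a basis, and let $u_s\in U$ be the dual basis. The map equals
$$\sum_s(L_1f_1)(p_s)\cdots(L_df_d)(p_s)\,(Bg)(p_s)\;Au_s.\qquad\blacksquare$$

## 3. The power saving

**Proposition 6.** Let $q\ge3$ and $m\ge4^{qd}$. Every $T\in(\mathbb C^q)^{\otimes d}$ satisfies
$$R(T\otimes I_m)\le2\,(8q)^{d/2}\,m .$$

*Proof.* Take $d$ blocks of $q$ variables $x_{i,a}$, and put $\partial_{i,a}=\partial/\partial x_{i,a}$. Identify the $i$-th argument of $T$ with a linear form $f_i=\sum_af_{i,a}x_{i,a}$. We use the same symbol for a polynomial and for multiplication by it. Then
$$\partial_{i,a}\circ f_i-f_i\circ\partial_{i,a}=f_{i,a}\cdot\mathrm{id}.$$
Operators from different blocks commute. Writing $f=f_1\cdots f_d$, we obtain
$$
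\begin{aligned}
T(f_1,\dots,f_d)\cdot\mathrm{id}
&=\sum_{a_1,\dots,a_d}T_{a_1\dots a_d}\prod_{i=1}^d(\partial_{i,a_i}\circ f_i-f_i\circ\partial_{i,a_i})\\
&=\sum_{J\subseteq\{1,\dots,d\}}(-1)^{d-|J|}\sum_{a_1,\dots,a_d}T_{a_1\dots a_d}\Big(\prod_{i\in J}\partial_{i,a_i}\Big)\circ f\circ\Big(\prod_{i\notin J}\partial_{i,a_i}\Big).
\end{aligned}\tag{2}
$$

Fix $J$ and put $s=|J|$. View $T$ as a matrix with rows indexed by $(a_i)_{i\in J}$ and columns by $(a_i)_{i\notin J}$. Its rank is at most $q^{\min(s,d-s)}$. So the inner sum in (2) is a sum of at most that many operators $A\circ f\circ B$. Here $A$ and $B$ do not depend on the $f_i$, and $B$ differentiates exactly once in each block outside $J$.

Let $G$ be the space of polynomials that are homogeneous of degree $q-2$ in every block. Its dimension is
$$m_0=\binom{2q-3}{q-2}^d\le4^{qd}.$$
For $g\in G$, the product $f\cdot Bg$ is homogeneous of degree $q-1$ in the blocks of $J$, and of degree $q-2$ in the others. Since $\binom{2q-2}{q-1}=2\binom{2q-3}{q-2}$, it lies in a space of dimension $2^sm_0$. By Lemma 5, the term of (2) indexed by $J$ has rank at most
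$$q^{\min(s,d-s)}\,2^s\,m_0\le(2q)^{d/2}m_0 .$$
The inequality holds because the left side increases for $s\le d/2$ and decreases for $s\ge d/2$.

Summing over the $2^d$ subsets gives $R(T\otimes I_{m_0})\le(8q)^{d/2}m_0$. Finally, $I_m$ is a sum of $\lceil m/m_0\rceil\le2m/m_0$ matrices of rank at most $m_0$. $\blacksquare$

**Proof of Theorem 1.** Put $q=2^{12}$ and $n=q^t$. Identify $\mathbb C^n$ with $(\mathbb C^q)^{\otimes t}$, so that $T$ becomes a tensor of order $d=3t$. A simple tensor for this finer structure is also simple for the original one. We have
$$4^{qd}=n^{2048},\qquad(8q)^{d/2}=2^{45t/2}=n^{15/8}.$$
Proposition 6 therefore gives $R(T\otimes I_m)\le2n^{15/8}m$.

Write $T'=\sum_{k=1}^mM_k\otimes e_k$, where the $M_k$ are $m\times m$ matrices. Using (1),
$$R(T\otimes T')\le m\,R(T\otimes I_m)\le2n^{15/8}m^2\le18\,n^{-1/8}\,\underline R(T)\,\underline R(T').$$
If $m=n^{2048}$, then $\underline R(T)\underline R(T')\le n^{4098}$. The last assertion follows from $4098/40000<1/8$. $\blacksquare$

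## 4. Tensoring with a large matrix

Let $\mathcal P_j$ be the space of polynomials of degree at most $j$ in a fixed positive number of variables. Given $m$, let $j$ be least with $\dim\mathcal P_j\ge m$. Since $\dim\mathcal P_j$ is a polynomial in $j$, for every fixed $d$ we have
$$\dim\mathcal P_{j+d}=(1+o(1))\,m\qquad(m\to\infty).\tag{3}$$

**Proof of Theorem 2.** Use $3n$ variables $x_i,y_i,z_i$, with partial derivatives $\xi_i,\eta_i,\zeta_i$. Regard the arguments of $T$ as linear forms $a(x),b(y),c(z)$, and put
$$f=abc,\qquad\Delta=\sum_{i,k,l}T_{ikl}\,\xi_i\eta_k\zeta_l .$$
For each of the $3n$ variables $\mu$, let $f_\mu=\partial f/\partial\mu$. Let $\Delta_\mu$ be the formal derivative of $\Delta$ with respect to the symbol $\partial/\partial\mu$. For example, $f_{x_i}=a_i\,bc$ and $\Delta_{x_i}=\sum_{k,l}T_{ikl}\eta_k\zeta_l$. With juxtaposition denoting composition, we claim that
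$$T(a,b,c)\cdot\mathrm{id}=\sum_\mu(\Delta_\mu f_\mu+f_\mu\Delta_\mu)-2(\Delta f-f\Delta).\tag{4}$$

By linearity in $T$, it suffices to check this for $\Delta=\xi_i\eta_k\zeta_l$. Put $\alpha=a_i$, $\beta=b_k$, $\gamma=c_l$. The operators $X=a\xi_i$, $Y=b\eta_k$, $Z=c\zeta_l$ commute, and
$$\xi_ia=X+\alpha,\qquad\eta_kb=Y+\beta,\qquad\zeta_lc=Z+\gamma.$$
Put
$$E=\alpha YZ+\beta XZ+\gamma XY+\alpha\beta Z+\alpha\gamma Y+\beta\gamma X .$$
The sum over $\mu$ consists of $\alpha[(Y+\beta)(Z+\gamma)+YZ]$ and two analogous terms, so it equals $2E+3\alpha\beta\gamma$. Also
$$\Delta f-f\Delta=(X+\alpha)(Y+\beta)(Z+\gamma)-XYZ=E+\alpha\beta\gamma .$$
This proves (4).

Next we apply a degeneration of Strassen [S87]:
$$\sum_\mu(\Delta_\mu f_\mu+f_\mu\Delta_\mu)=\lim_{\varepsilon\to0}\frac1\varepsilon\Big[\sum_\mu(1+\varepsilon\Delta_\mu)\,f_\mu\,(1+\varepsilon\Delta_\mu)-\sum_\mu f_\mu\Big].$$
Let all these operators act on $\mathcal P_j$. The first sum in the bracket consists of $3n$ maps of the form in Lemma 5, with $U=\mathcal P_{j+3}$. The second sum consists of three such maps, because
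$$\sum_\mu f_\mu=\Big(\sum_ia_i\Big)bc+a\Big(\sum_ib_i\Big)c+ab\Big(\sum_ic_i\Big).$$
The terms $\Delta f$ and $f\Delta$ in (4) give two more. Hence
$$\underline R(T\otimes I_m)\le(3n+5)\dim\mathcal P_{j+3},$$
and (3) finishes the proof. $\blacksquare$

The same mechanism applies to every tensor. The *cactus rank* $\operatorname{cr}(T)$ is the least length of a finite subscheme of the Segre variety whose linear span contains $T$. The next result is not needed later.

**Proposition 7.** Every tensor $T$ satisfies $\underline R(T\otimes I_m)\le(\operatorname{cr}(T)+o(1))\,m$ as $m\to\infty$.

*Proof.* By subadditivity, we may assume that $T$ lies in the span of a scheme of length $\ell$ supported at one point. Choose affine coordinates centred at that point. The arguments $f_i$ of $T$ become affine-linear polynomials in disjoint blocks of variables. Then
$$T(f_1,\dots,f_d)=\lambda(f),\qquad f=f_1\cdots f_d,$$
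where the functional $\lambda$ vanishes on the ideal $I$ of the scheme.

The ideal $I$ contains a power of the maximal ideal, so $\lambda(h)=(P(\partial)h)(0)$ for some polynomial $P$. The derivative $\partial^\alpha P$ represents the functional $h\mapsto\lambda(x^\alpha h)$, which also vanishes on $I$. Thus the derivatives of $P$, including $P$ itself, span a space of dimension at most $\ell$.

Taylor expansion now gives $P(\xi-\eta)=\sum_{s=1}^\ell A_s(\xi)B_s(\eta)$ for some polynomials $A_s,B_s$. Equivalently, $P(\xi)=\sum_sA_s(\xi+\eta)B_s(\eta)$. By the Leibniz rule,
$$(P(\partial)f)\cdot g=\sum_{s=1}^\ell A_s(\partial)\big(f\cdot B_s(\partial)g\big).$$
For $g\in\mathcal P_j$, this multilinear map has rank at most $\ell\dim\mathcal P_{j+d}$ by Lemma 5.

Substitute $x/\varepsilon$ for $x$ in $g$, and $\varepsilon x$ for $x$ in the output. The map becomes $(P(\partial)f)(\varepsilon x)\,g(x)$, which tends to $\lambda(f)\,g$ as $\varepsilon\to0$. Now apply (3). $\blacksquare$

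## 5. Tensor squares

We combine tensors of $K$ very different sizes, so that Theorem 1 applies to most pairs of summands in the square. This requires a way of adding tensors under which border rank is additive. The following lemma provides one. Its proof is a variant of the substitution method (see [LM] for its border version).

**Lemma 8.** Let $S_1,\dots,S_M$ be nonzero tensors in the same tensor space. Put $\rho=\sum_s\underline R(S_s)$, and let $e_1,\dots,e_M$ be the standard basis of $\mathbb C^M$. Then
$$S=\sum_{s=1}^MS_s\otimes e_s^{\otimes2\rho}$$
has border rank exactly $\rho$.

*Proof.* Put $b=\underline R(S)$. Clearly $b\le\rho$. Write
$$S=\lim_{\nu\to\infty}\sum_{t=1}^bx_t^\nu\otimes y_{t,1}^\nu\otimes\cdots\otimes y_{t,2\rho}^\nu,$$
where the $x_t^\nu$ are simple tensors and the $y_{t,p}^\nu$ are unit vectors. After passing to a subsequence, each $y_{t,p}^\nu$ converges to a unit vector $y_{t,p}$.

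Say that $t$ *belongs to* $s$ if $y_{t,p}\in\mathbb Ce_s$ for more than $\rho$ positions $p$. Let $b_s$ be the number of indices belonging to $s$. Each index belongs to at most one $s$, so $\sum_sb_s\le b$. It remains to show that $\underline R(S_s)\le b_s$.

Fix $s$. For each $t$ not belonging to $s$, there are at least $\rho\ge b$ positions $p$ with $y_{t,p}\notin\mathbb Ce_s$. We can therefore assign distinct such positions $p(t)$ to these indices. For $p=p(t)$, choose $s'\ne s$ with $e_{s'}^*(y_{t,p})\ne0$, and for large $\nu$ set
$$\varphi_p^\nu=e_s^*-\frac{e_s^*(y_{t,p}^\nu)}{e_{s'}^*(y_{t,p}^\nu)}\,e_{s'}^* .$$
This functional kills $y_{t,p}^\nu$. At every unassigned position, set $\varphi_p^\nu=e_s^*$. At least one position is unassigned.

All these functionals converge, and each takes the value $1$ on $e_s$. Contracting the last $2\rho$ factors of $S$ with their limits therefore gives $S_s$. Contracting the $\nu$-th approximation with the $\varphi_p^\nu$ kills every term not belonging to $s$. So $S_s$ is a limit of tensors of rank at most $b_s$. $\blacksquare$

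**Proof of Theorem 3.** Put $n_1=2^{24}$ and $n_{i+1}=n_i^{2048}$, so that $\sum_in_i^{-1/8}<1/4$. For $1\le i\le K$, choose a general $T_i\in(\mathbb C^{n_i})^{\otimes3}$ and put $r_i=R(T_i)=\underline R(T_i)$. By (1), $r:=r_K$ is the largest of these numbers. Set
$$M_i=\lceil r/r_i\rceil,\qquad w_i=M_ir_i\in[r,2r].$$

Embed all the $T_i$ in $(\mathbb C^{n_K})^{\otimes3}$. Apply Lemma 8 to the list containing $M_i$ copies of $T_i$ for each $i$. The resulting tensor $S$ has border rank $\rho=\sum_iw_i\ge Kr$.

Expand $S\otimes S$ term by term. Use submultiplicativity when $i=j$, and Theorem 1 when $i\ne j$:
$$
\begin{aligned}
R(S\otimes S)&\le\sum_{i,j}M_iM_j\,R(T_i\otimes T_j)\\
&\le\sum_iw_i^2+36\sum_{i<j}n_i^{-1/8}w_iw_j\\
&\le2r\rho+36\cdot\tfrac14\cdot2r\rho\;=\;20\,r\rho\;\le\;\frac{20}K\,\rho^2 .
\end{aligned}
$$
Finally, $\rho\le2Kn_K^2$ and $\log_2n_K=24\cdot2048^{K-1}$, so $\log\log\rho=O(K)$. The bound on $R^\otimes$ follows from $R^\otimes(S)^2\le R(S\otimes S)$. $\blacksquare$

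## 6. The format $3\times3\times3$

A *simple curve* is an expression $v(t)=v^{(1)}(t)\otimes\cdots\otimes v^{(d)}(t)$ in which each factor is polynomial in $t$. We write $v_j$ for its coefficient of $t^j$.

In any tensor space, let $C(p,\ell)$ be the closure of the set of sums of $p$ tensors of the form $v_{\ell-1}$, where the $v$ are simple curves. The coefficient $v_{\ell-1}$ is a limit of divided differences of $v$ at $\ell$ points. Hence
$$\underline R(S)\le p\ell\qquad\text{for all }S\in C(p,\ell).\tag{5}$$

**Lemma 9.** For $T$ in a dense subset of $(\mathbb C^3)^{\otimes3}$, there are three simple curves $y^{(0)},y^{(1)},y^{(2)}$ and a tensor $T_0$ such that
$$y^{(0)}(u)+y^{(1)}(u)+y^{(2)}(u)=T_0+uT+O(u^3).\tag{6}$$

The essential point is that (6) has no $u^2$ term.

*Proof.* Take indices modulo $3$ and write $e_{i,j,k}=e_i\otimes e_j\otimes e_k$. Let $L$ be the span of the nine tensors $e_{i,j,k}$ with $i+j+k\equiv1$. Its elements are
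$$T=\sum_i\big(\alpha_i\,e_{i+1,i,i}+\beta_i\,e_{i,i+1,i}+\gamma_i\,e_{i,i,i+1}\big).$$
For such a tensor, put
$$
\begin{aligned}
y^{(i)}(u)={}&(e_i+u\alpha_ie_{i+1}-u^2\beta_{i-1}\gamma_{i-1}e_{i-1})\\
&\otimes(e_i+u\beta_ie_{i+1}-u^2\alpha_{i-1}\gamma_{i-1}e_{i-1})\\
&\otimes(e_i+u\gamma_ie_{i+1}-u^2\alpha_{i-1}\beta_{i-1}e_{i-1}).
\end{aligned}
$$
The coefficients of $u$ sum to $T$. The coefficient of $u^2$ in $y^{(i)}$ is $Q_i-Q_{i-1}$, where
$$Q_i=\beta_i\gamma_i\,e_{i,i+1,i+1}+\alpha_i\gamma_i\,e_{i+1,i,i+1}+\alpha_i\beta_i\,e_{i+1,i+1,i}.$$
These coefficients sum to zero. So (6) holds on $L$, and hence on $\mathrm{GL}_3^{\times3}\cdot L$.

The density of this set reflects a classical normal form [TC], and we check it directly. Consider $D=\sum_ie_{i+1,i,i}\in L$. The tangent space to its orbit contains every basis tensor obtained by changing exactly one index in one of its three terms. These $18$ tensors are distinct, because any two terms of $D$ differ in all three indices. None of them lies in $L$. So the map $\mathrm{GL}_3^{\times3}\times L\to(\mathbb C^3)^{\otimes3}$ has surjective differential at $(\mathrm{id},D)$, and its image is dense. $\blacksquare$

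**Lemma 10.** If $T\in(\mathbb C^3)^{\otimes3}$ and $S\in C(p,\ell)$, then $T\otimes S\in C\big(3p,\lceil3\ell/2\rceil\big)$.

*Proof.* By taking sums and limits, we may assume that $T$ satisfies (6) and that $S=v_{\ell-1}$ for a simple curve $v$. Put $h=\lceil\ell/2\rceil$. For $\varepsilon\ne0$, consider the three simple curves
$$t\mapsto\varepsilon^{1-\ell}\,y^{(i)}(t^h)\otimes v(\varepsilon t),\qquad i=0,1,2.$$
By (6), their sum is
$$\varepsilon^{1-\ell}\big(T_0+t^hT+O(t^{3h})\big)\otimes v(\varepsilon t).$$
Since $\ell+h-1<3h$, its coefficient of $t^{\ell+h-1}$ is
$$T\otimes v_{\ell-1}+\varepsilon^h\,T_0\otimes v_{\ell+h-1}.$$
Letting $\varepsilon\to0$ gives $T\otimes S\in C(3,\ell+h)$, and $\ell+h=\lceil3\ell/2\rceil$. $\blacksquare$

**Lemma 11.** The tensors $W+W'+z$, with $W,W'\in C(1,2)$ and $z$ simple, are dense in $(\mathbb C^3)^{\otimes3}$.

*Proof.* Let $Q$ be the symmetric tensor of the cubic $x^3+y^3+6xyw$. With $x=a+b$ and $y=a-b$, this cubic equals
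$$a^2(2a+6w)+b^2(6a-6w).$$
For any linear forms $a,l$, the cubic $a^2l$ is the coefficient of $t$ in $(a+tl/3)^3$. Hence every point of the orbit $O=\mathrm{GL}_3^{\times3}\cdot Q$ has the form $W+W'$.

We claim that $\dim O=25$. Contracting any factor of $Q$ with $(\alpha,\beta,\gamma)$ gives a matrix with determinant
$$\det\begin{pmatrix}\alpha&\gamma&\beta\\\gamma&\beta&\alpha\\\beta&\alpha&0\end{pmatrix}=2\alpha\beta\gamma-\alpha^3-\beta^3 .$$
If $(g_1,g_2,g_3)$ fixes $Q$, then each $g_i$ preserves this nodal cubic curve.

The curve has only finitely many projective automorphisms. Indeed, an automorphism fixes the node and permutes its two tangents. Up to exchanging $\alpha$ and $\beta$, it therefore has the form
$$(\alpha,\beta,\gamma)\mapsto(\lambda\alpha,\ \mu\beta,\ \nu\gamma+c\alpha+c'\beta).$$
Comparing coefficients gives $c=c'=0$ and $\lambda^3=\mu^3=\lambda\mu\nu$, which leaves finitely many possibilities up to scale. So the stabilizer of $Q$ is a finite extension of the two-dimensional group of scalar triples with product $1$. This proves the claim.

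We finish with Palatini's classical argument. Let $F,G$ be a basis of the linear forms vanishing on the tangent space $T_QO$. Let $X$ be the irreducible smooth variety of nonzero simple tensors. Since $X$ spans the whole space, $F/G$ is nonconstant on $X$. Choose $z\in X$ at which $G\ne0$ and the differential of $(F/G)|_X$ is nonzero.

Suppose $\lambda F+\mu G$ vanishes on $T_zX$, which contains $z$. Then $(\lambda F+\mu G)/G$ has zero differential along $X$ at $z$, so $\lambda=0$. Evaluating at $z$ gives $\mu=0$. Therefore $T_QO+T_zX$ is the whole space, and $O+X$ is dense. $\blacksquare$

**Proof of Theorem 4.** Put $\ell_0=1$ and $\ell_{k+1}=\lceil3\ell_k/2\rceil$. Start from the scalar $1\in C(1,1)$ and apply Lemma 10 repeatedly. This gives
$$T_1\otimes\cdots\otimes T_k\in C(3^k,\ell_k).$$
Since $\ell_{k+1}+1\le\frac32(\ell_k+1)$, we have $\ell_k<2(3/2)^k$. Now (5) proves (a).

Lemma 10 and (5) also give
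$$\underline R(T\otimes W)\le9\qquad\text{for every }W\in C(1,2).\tag{7}$$
The matrix $I_2$ is equivalent to $e_0\otimes e_1+e_1\otimes e_0$, the coefficient of $t$ in $(e_0+te_1)^{\otimes2}$. This proves (b).

Lemma 11 implies $\underline R(T)\le5$ for every $T$. If $T'=W+W'+z$ as in that lemma, then (7) gives
$$\underline R(T\otimes T')\le9+9+5=23.$$
Taking limits proves (c) for every $T'$.

Finally, suppose $\underline R(T)=5$. The flattening bounds of Section 2 give $\underline R(T^{\otimes k})\ge(9/2)^k$ and $\underline R(T\otimes I_2)\ge9$. Together with (a) and (b), this yields $R^\otimes(T)=9/2$ and $\underline R(T\otimes I_2)=9$. $\blacksquare$

## 7. What remains open

The exponent in Theorem 1 has not been optimized. The lower bounds behind the unbounded gaps come from a dimension count, so those examples are not explicit. We do not know whether Theorem 3 holds for tensors of a fixed order, or with a power saving. For the tensor of [CGJ], the value of $\underline R(T\otimes T)$ is one of $21$, $22$ and $23$.
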